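\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\col}{\colon}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cC}{{\mathcal C}}

\newtheorem*{Theorem}{Theorem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
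\newtheorem*{question}{Question}
\numberwithin{equation}{theorem}

\begin{document}

\title[Bounded Betti and Bass numbers]
{Modules with bounded Betti and Bass numbers \\ over non-Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A local ring is Gorenstein if some non-zero finite module has finite
projective and finite injective dimension. We show that the asymptotic
forms of this theorem of Foxby are false, and that they fail
generically. For $b\ge5$, a very general complex algebra $R$ with
Hilbert series $1+(b+1)t+bt^2$ has a module $K$ whose Betti numbers
and Bass numbers are both $b,b-1,b-1,\dots$, and which satisfies
$\Ext^i_R(K,R)=0=\Ext^i_R(\omega_R,K)$ for all positive $i\ne2$.
\end{abstract}
\maketitle

\section*{introduction}

Let $(R,\m,k)$ be a commutative Artinian local ring and $\omega$ the
injective hull of $k$. For a finite $R$-module $M$ set
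$M^*=\Hom_R(M,R)$ and $M^\vee=\Hom_R(M,\omega)$. We write $\beta_i(M)$
for the Betti numbers of $M$ and $\mu^i(M)=\beta_i(M^\vee)$ for its
Bass numbers. Following Auslander and Bridger \cite{ABr}, one calls
$M$ {\it totally reflexive} when it is reflexive and
$\Ext^i_R(M,R)=0=\Ext^i_R(M^*,R)$ for all $i>0$.

A single module can detect the Gorenstein property if it behaves well
on both the projective and the injective side. Foxby \cite{F} proved
that a Noetherian local ring is Gorenstein if it has a non-zero finite
module of finite projective and finite injective dimension. Holm
\cite{Ho} showed that either dimension can be replaced by its
Gorenstein counterpart. Kimura \cite{K} recently replaced both,
answering a question of Christensen, Foxby and Holm. For Artinian
rings his theorem says that $R$ is Gorenstein if there is a module
$K\ne0$ such that $K$ and $K^\vee$ are both totally reflexive.

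It is natural to ask whether asymptotic information is enough.
Consider the following conditions on a finite module $K\ne0$:
\begin{enumerate}[\quad (a)]
\item the Betti numbers and the Bass numbers of $K$ are bounded;
\item $\Ext^i_R(K,R)=0=\Ext^i_R(\omega,K)$ for all $i\gg0$.
\end{enumerate}
For $K=R$, the assertion that (a) forces $R$ to be Gorenstein is the
basic problem on the growth of Bass numbers, see \cite{JL,CSV}. The
same assertion for (b) is a commutative form of Tachikawa's
conjecture, see \cite{ABS}. Both hold when $\m^3=0$.

Matlis duality gives $\Ext^i_R(\omega,K)\cong\Ext^i_R(K^\vee,R)$, so
(b) retains from Kimura's hypothesis only the vanishing of Ext into
$R$. Jorgensen and \c Sega \cite{JS} discovered that such vanishing
does not imply total reflexivity. In \cite{JS2} they also found a
module with constant Betti numbers and exponentially growing Bass
numbers over a Gorenstein ring. These examples control one side only.
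In this paper we control both sides at once, and find that (a) and (b)
together do not imply the Gorenstein property. The following result is
proved as Theorem \ref{main}.

\begin{Theorem}
Let $k$ be an uncountable algebraically closed field of characteristic
zero, let $b\ge5$, and let $R$ be a very general standard graded
$k$-algebra with Hilbert series $1+(b+1)t+bt^2$. Then $R$ is not
Gorenstein, and there is a graded $R$-module $K$ with Hilbert series
$b+(b^2+1)t+bt^2$ such that
\begin{enumerate}[\quad\rm(1)]
\item $\beta_0(K)=\mu^0(K)=b$ and $\beta_i(K)=\mu^i(K)=b-1$ for all
$i>0$;
\item $\Ext^i_R(K,R)=0=\Ext^i_R(\omega,K)$ for all positive $i\ne2$,
and both modules are isomorphic to $k$ for $i=2$.
\end{enumerate}
\end{Theorem}

Here ``very general'' means outside a countable union of proper closed
subsets of the space of multiplication tables. Thus the phenomenon
does not depend on a special choice of equations.

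In Section 2 we show that the shape of the theorem is forced. If
$\m^3=0$, the ring is not Gorenstein, and $K$ satisfies (a), then the
ring has a Hilbert series of the form above, and the length, Betti
numbers and Bass numbers of $K$ are a common multiple of those in the
theorem. Moreover, the exception $i=2$ cannot be removed.

The module $K$ is the image of a map $R^b\to\omega^b$, and transposing
this map replaces $K$ by $K^\vee$. We place such maps in an
irreducible family that is stable under transposition, so that only
the projective side has to be examined. This is done by means of one
explicit complex. Its $2\times 2$ blocks are those of \cite{JS}, whose
twist by a parameter of infinite order comes from Gasharov and Peeva
\cite{GP}. The idea of imposing rank conditions through a module of
Loewy length two goes back to Heitmann \cite{He} and is also used in
\cite{JS1}. The last section lists some questions that we leave open.

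\section{Independence}

In this section $k$ is an uncountable algebraically closed field of
characteristic zero. We fix $b\ge5$ and set $n=b-1$.

\begin{chunk}\label{rings}
Let $V$ and $U$ be $k$-vector spaces of dimensions $b+1$ and $b$, and
let $\cM$ be the affine space of symmetric bilinear maps
$\gamma\col V\times V\to U$. Each $\gamma$ defines a commutative
graded algebra
\[
R_\gamma=k\oplus V\oplus U,\qquad vv'=\gamma(v,v'),
\]
with $\m^3=0$. Its socle contains $U$, so it is not Gorenstein. The
standard graded algebras with Hilbert series $1+(b+1)t+bt^2$ are the
$R_\gamma$ for which the image of $\gamma$ spans $U$.

For vector spaces, $(-)^*$ denotes the $k$-linear dual. Then
$\omega=U^*\oplus V^*\oplus k$. For $v\in V$ and $\psi\in U^*$, the
product $v\psi\in V^*$ is the functional $v'\mapsto\psi(vv')$.
\end{chunk}

\begin{chunk}\label{regular}
A matrix $A\in\Mat_{p\times q}(V)$ defines a homomorphism
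$R_\gamma^q\to R_\gamma^p$. We write $A_\gamma\col V^q\to U^p$ for its
component in degree one. We call a matrix $A$ with $n$ columns
{\it regular} if its columns are linearly independent over $k$ and
$\dim_k\Ker A_\gamma=n$. For an $n\times n$ matrix the second
condition says that $A_\gamma$ is surjective.

If $A\in\Mat_{p\times n}(V)$ and $B\in\Mat_{n\times n}(V)$ are regular
and $AB=0$, then
\[
R_\gamma^n\xrightarrow{\ B\ }R_\gamma^n\xrightarrow{\ A\ }R_\gamma^p
\]
is exact. Indeed, the columns of $B$ form a basis of $\Ker A_\gamma$,
so $\Ker A$ and $\Ima B$ are both equal to $\Ker A_\gamma\oplus U^n$.
\end{chunk}

For a square matrix $A$, the kernel of $(A^t)_\gamma$ consists of the
rows $r\in V^n$ with $rA=0$. Its dimension is at least $n$. Our
modules come from matrices for which it is $n+1=b$.

\begin{lemma}\label{defect}
The set $\cZ$ of pairs $(\gamma,A)\in\cM\times\Mat_{n\times n}(V)$ for
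which $(A^t)_\gamma$ is not surjective is irreducible, and its image
in $\cM$ is dense.
\end{lemma}

\begin{proof}
A vector $\psi\in(U^*)^n$ vanishes on the image of $(A^t)_\gamma$ if
and only if $A\psi=0$ in $(V^*)^n$. Hence $\cZ$ is the image of
\[
\cW=\{(\gamma,\psi,A)\mid \psi\ne0,\ A\psi=0\}.
\]
This set is defined by $n(b+1)$ equations, so each of its components
has codimension at most $n(b+1)$.

Given $(\gamma,\psi)$, let $c$ be the dimension of the common radical
of the symmetric forms $\psi_j\circ\gamma$ on $V$. The map
$V^n\to V^*$ sending $(v_j)$ to $\sum_jv_j\psi_j$ has rank $b+1-c$, so
$A\psi=0$ imposes $n(b+1)-nc$ linear conditions on $A$. Over the dense
open set where $c=0$, the set $\cW$ is thus a vector bundle, of
codimension $n(b+1)$. It suffices to show that the pairs
$(\gamma,\psi)$ with a given $c>0$ have codimension greater than $nc$,
for then no component of $\cW$ lies over them.

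Let $r$ be the dimension of the span of the $\psi_j$. The vectors
$\psi$ with a given $r$ have codimension $(n-r)(b-r)$. For fixed
$\psi$, a basis of this span yields $r$ symmetric forms that vary
independently with $\gamma$. Requiring the radical of a form to
contain a fixed subspace of dimension $c$ imposes
$h=c(b+1)-\binom c2$ conditions, and the subspace moves in a
Grassmannian of dimension $c(b+1-c)=h-\binom{c+1}2$. The codimension
in question is therefore at least
\[
(n-r)(b-r)+(r-1)h+\tbinom{c+1}2 .
\]
For $r\ge2$ this is at least $h+\binom{c+1}2=c(b+2)>nc$. For $r=1$ it
equals $n(n-1)+\binom{c+1}2$, which exceeds $nc$ because
$nc-\binom{c+1}2\le\binom n2$.
\end{proof}

\begin{chunk}\label{varX}
Consider the variety of complexes
\[
\cX=\{(\gamma,D,A)\in\cM\times\Mat_{b\times n}(V)\times
\Mat_{n\times n}(V)\mid DA=0\text{ over }R_\gamma\}.
\]
Let $\cX_1$ be the open subset where the rows of $D$ form a basis of
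$\Ker(A^t)_\gamma$. It is a $\GL_b$-bundle over an open subset of
$\cZ$. We will see in Lemma \ref{twisted} that it is not empty, so by
Lemma \ref{defect} it is irreducible and dominates $\cM$. Its closure
$\cC$ is then an irreducible component of $\cX$.

For $i\ge2$, let $\cG_i$ be the set of points of $\cX_1$ with the
following properties:
\begin{enumerate}[\quad(i)]
\item $D$ is regular, $(D^t)_\gamma$ is surjective, and $A^t$ has
linearly independent columns;
\item there are regular $n\times n$ matrices $A_1=A,A_2,\dots,A_i$
such that $A_{j-1}A_j=0$ and $A_j^t$ is regular for $2\le j\le i$.
\end{enumerate}
The columns of $A_j$ form a basis of $\Ker(A_{j-1})_\gamma$. Hence the
$A_j$ are unique up to changes of bases, and locally they can be
chosen to depend algebraically on the point. All the conditions ask
certain ranks to be as large as possible, so $\cG_i$ is open.
\end{chunk}

\begin{lemma}\label{resolution}
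Let $(\gamma,D,A)$ lie in $\cG_i$ for all $i\ge2$, and set
$R=R_\gamma$ and $K=\Coker D$. Then $K$ has Hilbert series
$b+(b^2+1)t+bt^2$ and Betti numbers $b,n,n,\dots$. Moreover,
$\Ext^2_R(K,R)\cong k$ and $\Ext^i_R(K,R)=0$ for all other $i>0$.
\end{lemma}

\begin{proof}
By \ref{regular}, the complex
\[
\cdots\to R^n\xrightarrow{A_3}R^n\xrightarrow{A_2}R^n
\xrightarrow{A_1}R^n\xrightarrow{\ D\ }R^b
\]
is a minimal free resolution of $K$. The image of $D$ has dimension
$n$ in degree one and $nb$ in degree two, which gives the Hilbert
series.

In the dual complex, $\Ker A_1^t=\Ker(A_1^t)_\gamma\oplus U^n$. The
first summand is spanned by the columns of $D^t$ and the second is the
image of $(D^t)_\gamma$, so $\Ext^1_R(K,R)=0$. Next, $\Ker A_2^t$ is
the direct sum of $U^n$ and the span of the columns of $A_1^t$. As
$(A_1^t)_\gamma$ has rank $n(b+1)-b=nb-1$, we get
$\Ext^2_R(K,R)\cong k$. The remaining groups vanish by \ref{regular}.
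\end{proof}

\begin{lemma}\label{twisted}
The sets $\cG_i$ have a common point. In particular, each of them is
dense in $\cC$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be two copies of $k^{b-3}$; note that $b-3\ge2$. Take
\[
V=\langle v,x,y,z\rangle\oplus P,\qquad
U=\langle vx,vy,vz\rangle\oplus Q .
\]
Choose $\alpha\in k^\times$ of infinite order, and set
\[
v^2=x^2=y^2=z^2=xy=0,\qquad xz=-\alpha^{-1}vx,\qquad yz=-vy,\qquad
P\cdot P=0.
\]
Let $v,x,y,z$ map $P$ to $Q$ by the matrices $I$, $X=E_{11}$,
$Y=E_{12}$ and $Z$, where the $E_{ij}$ are matrix units and $Z$ is the
permutation matrix of the transposition $(1\,2)$. This defines
$\gamma$. For $s\in k$ set
\[
B(s)=\left(\begin{matrix}v&sx\\ y&z\end{matrix}\right).
\]
The relations give $B(s)B(s/\alpha)=0$.

The maps $B(s)_\gamma$ and $(B(s)^t)_\gamma$ respect the
decompositions of $V$ and $U$. Both map $\langle v,x,y,z\rangle^2$
onto $\langle vx,vy,vz\rangle^2$. Indeed, their images contain the
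bases listed on the left and on the right, respectively:
\begin{align*}
x(v,y)&=(vx,0) & x(v,sx)&=(vx,0)\\
y(v,y)&=(vy,0) & y(v,sx)&=(vy,0)\\
z(v,y)&=(vz,-vy) & z(v,sx)&=(vz,-s\alpha^{-1}vx)\\
x(sx,z)&=(0,-\alpha^{-1}vx) & x(y,z)&=(0,-\alpha^{-1}vx)\\
v(v,y)&=(0,vy) & y(y,z)&=(0,-vy)\\
v(sx,z)&=(s\,vx,vz) & v(y,z)&=(vy,vz)
\end{align*}
From $P^2$ to $Q^2$ the two maps are given by the block matrices
\[
\left(\begin{matrix}I&sX\\ Y&Z\end{matrix}\right)
\quad\text{and}\quad
\left(\begin{matrix}I&Y\\ sX&Z\end{matrix}\right),
\]
whose Schur complements are $Z-sYX=Z$ and $Z-sXY=Z-sE_{12}$. The first
is always invertible. The second is invertible for $s\ne1$ and has
corank one for $s=1$.

As $v^2=0$ and $vV=U$, the block diagonal matrices
\[
A_j=B(\alpha^{1-j})\oplus vI_{n-2},\qquad j\ge0,
\]
satisfy $A_jA_{j+1}=0$. They and their transposes have linearly
independent columns. By the computation above every $A_j$ is regular,
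$A_j^t$ is regular for $j\ne1$, and $\Ker(A_1^t)_\gamma$ has dimension
$b$. Add a row to $A_0$ to obtain a matrix $D$ whose rows form a basis
of this kernel. Since $DA_1=0$ and $A_0$ is regular, $D$ is regular.
Since $(A_0^t)_\gamma$ is surjective, so is $(D^t)_\gamma$. Thus
$(\gamma,D,A_1)$ lies in every $\cG_i$.
\end{proof}

We now bring in Matlis duality.

\begin{chunk}\label{varY}
A matrix $\phi\in\Mat_{b\times b}(U^*)$ defines a homomorphism
$R_\gamma^b\to\omega^b$, whose Matlis dual is given by $\phi^t$. Let
$\phi_\gamma\col V^b\to(V^*)^b$ be its component in degree one. The
map $(\phi^t)_\gamma$ is the transpose of $\phi_\gamma$, so the two
have the same rank.

Let $\cY$ be the variety of tuples $(\gamma,\phi,D,A,D',A')$ such that
\begin{enumerate}[\quad(i)]
\item the rows of $\phi$ are linearly independent, and so are its
columns;
\item $D$ and $D'$ are regular $b\times n$ matrices whose columns form
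bases of $\Ker\phi_\gamma$ and $\Ker(\phi^t)_\gamma$, respectively;
\item the columns of $A$ and $A'$ form bases of $\Ker D_\gamma$ and
$\Ker D'_\gamma$, respectively.
\end{enumerate}
It carries an involution $\iota$, which transposes $\phi$ and
exchanges $(D,A)$ with $(D',A')$, and a projection
$\pi\col\cY\to\cX$, which retains $(\gamma,D,A)$.

At a point of $\cY$ one has $\Ker\phi=\Ima D$. This is clear in
degrees zero and one. In degree two $\phi\col U^b\to k^b$ is
surjective, so its kernel has dimension $b^2-b=nb$, as does the image
of $D_\gamma$. The same holds for $\phi^t$, and therefore
\begin{equation}\label{dual}
(\Coker D)^\vee\cong(\Ima\phi)^\vee\cong\Ima\phi^t\cong\Coker D'.
\end{equation}

The map $\pi$ is smooth. To see this, start from the open subset of
$\cX$ where $D$ is regular and $A$ has linearly independent columns.
There $D_\gamma$ has constant rank $nb$, so the rows $\psi\in(U^*)^b$
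with $\psi D=0$ form a vector bundle of rank $b$. Choose a basis of
it, to serve as the rows of $\phi$. Then $\Ker\phi_\gamma$ has
dimension at least $n$. Pass to the open set where equality holds and
the columns of $\phi$ are linearly independent, and choose a basis
$D'$ of $\Ker(\phi^t)_\gamma$. The image of $D'_\gamma$ lies in the
kernel of $\phi^t\col U^b\to k^b$, so $\Ker D'_\gamma$ has dimension
at least $n$. Pass to the open set where equality holds, and choose a
basis $A'$ of this kernel. This process produces $\cY$, and each step
is a frame bundle or an open immersion.
\end{chunk}

The next lemma links the two sides. The module it provides does not
belong to the sets $\cG_i$; what matters is that it is self-dual.

\begin{lemma}\label{symmetric}
There is a point $\eta\in\cY$, fixed by $\iota$, such that $\pi(\eta)$
is a smooth point of $\cX$ and lies on $\cC$.
\end{lemma}

\begin{proof}
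\emph{The point.} Let $E=k^2$ with the standard dot product. Choose
distinct rational points $p_1,\dots,p_n$ on the unit circle, close to
$(1,0)$. They are pairwise non-proportional and non-orthogonal. The
operator $G(e)=\sum_j(e\cdot p_j)p_j$ has eigenvalues close to $n$ and
$0$, so $1-G$ is invertible. Let $q_j\in E$ be a non-zero vector
orthogonal to $p_j$.

Take $V=E\oplus\langle u_1,\dots,u_n\rangle$ and
$U=\langle w_0,\dots,w_n\rangle$, and define $\gamma$ by
\[
ee'=(e\cdot e')w_0,\qquad eu_j=(e\cdot p_j)w_j,\qquad
u_iu_j=\delta_{ij}w_0\qquad(e,e'\in E).
\]
Multiplication by $p_j$ on $V$ has kernel $\langle q_j\rangle$.
Multiplication by $q_j$ has kernel $\langle p_j,u_j\rangle$, and its
image is the kernel of the coordinate functional $w_j^*$. Set
\[
\phi=\left(\begin{matrix}
w_0^*&w_1^*&\cdots&w_n^*\\
w_1^*&w_0^*&&\\
\vdots&&\ddots&\\
w_n^*&&&w_0^*\end{matrix}\right),\quad
D=\left(\begin{matrix}
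u_1&\cdots&u_n\\
-p_1&&\\
&\ddots&\\
&&-p_n\end{matrix}\right),\quad
A=\left(\begin{matrix}
q_1&&\\ &\ddots&\\ &&q_n\end{matrix}\right).
\]
The matrix $\phi$ is symmetric and has linearly independent rows. The
columns of $A$ form a basis of $\Ker D_\gamma$, so $D$ is regular.

To compute $\Ker\phi_\gamma$, identify $V^*$ with $V$ through the
non-degenerate form $w_0^*\circ\gamma$. Then $vw_0^*=v$ and
$vw_j^*=L_j(v)$, where $L_j(e)=(e\cdot p_j)u_j$ and
$L_j(u_i)=\delta_{ij}p_j$. A vector $(v_0,\dots,v_n)$ lies in the
kernel exactly when
\[
v_j=-L_j(v_0)\quad\text{for }j\ge1,\qquad\text{and}\qquad
v_0=\textstyle\sum_jL_j^2(v_0).
\]
The operator $\sum_jL_j^2$ fixes each $u_i$ and restricts to $G$ on
$E$. Hence the columns of $D$ form a basis of $\Ker\phi_\gamma$, and
$\eta=(\gamma,\phi,D,A,D,A)$ is a point of $\cY$ fixed by $\iota$.

\smallskip
\emph{Smoothness.} It suffices to show that the linear map
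$(\dot D,\dot A)\mapsto\dot DA+D\dot A$ has image
$\Mat_{b\times n}(U)$. Suppose that $\Psi\in\Mat_{b\times n}(U^*)$
vanishes on the image. Varying $\dot D$ shows that all entries of the
$j$th column of $\Psi$ are multiples of $w_j^*$. Varying $\dot A$
shows that this column, written as a row $\psi$, satisfies
$\psi D=0$. By \ref{varY} it is then a linear combination of the rows
of $\phi$. Every non-zero such combination has an entry involving
$w_0^*$, so $\Psi=0$.

\smallskip
\emph{The component.} Let $\cC'$ be the unique component of $\cX$
through $\pi(\eta)$. For $\tau\in k$, define $\gamma_\tau$ by adding
$\tau(w_1+\cdots+w_n)$ to each product $u_iu_j$. Products with
elements of $E$ do not change, so the points $(\gamma_\tau,D,A)$ form
a line in $\cX$ through $\pi(\eta)$. This line lies in $\cC'$.

We work at $\gamma_1$. The kernel of $(A^t)_{\gamma_1}$ is
$\bigoplus_j\langle p_j,u_j\rangle$, and its cokernel is identified
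with $k^n$ by the functionals $w_i^*$ on the $i$th coordinates. A
first order variation $\dot A$ induces a map from the kernel to the
cokernel, with matrix entries
\[
w_i^*(p_j\dot A_{ji})\quad\text{and}\quad w_i^*(u_j\dot A_{ji}).
\]
For fixed $i$ and $j$ these are linearly independent functions of
$\dot A_{ji}\in V$: the first is non-zero on $u_i$ and zero on the
other $u_l$, while the second takes the value $1$ on every $u_l$. Thus
every map from the kernel to the cokernel is induced by some $\dot A$.

In other words, the Schur complement of a maximal invertible block of
$(A^t)_{\gamma_1}$ defines a map to $\Mat_{n\times2n}(k)$ that is
smooth at $(\gamma_1,A)$. Let $m$ be the dimension of
$\cM\times\Mat_{n\times n}(V)$. It follows that near $(\gamma_1,A)$
the locus of pairs with $\dim_k\Ker(A^t)_\gamma=n+c$ has dimension
$m-c(n+c)$. The rows of $D$ are arbitrary elements of this kernel, so
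the part of $\cX$ over that locus has dimension
\[
m-c(n+c)+b(n+c)=m+bn-c(c-1).
\]
On the other hand, $\cX$ is defined by $b^2n$ equations in a space of
dimension $m+bn(b+1)$, so $\dim\cC'\ge m+bn$. Hence $c\le1$ at a
general point of $\cC'$. The rows of $D$ are linearly independent at
$\pi(\eta)$, so they are independent at a general point of $\cC'$ as
well. Such a point therefore lies in $\cX_1$, and $\cC'=\cC$.
\end{proof}

\begin{theorem}\label{main}
For a very general $\gamma\in\cM$, the ring $R=R_\gamma$ has a graded
module $K$ with Hilbert series $b+(b^2+1)t+bt^2$ such that
\begin{enumerate}[\quad\rm(1)]
\item $\beta_0(K)=\mu^0(K)=b$ and $\beta_i(K)=\mu^i(K)=b-1$ for all
$i>0$;
\item $\Ext^i_R(K,R)=0=\Ext^i_R(\omega,K)$ for all positive $i\ne2$,
and both modules are isomorphic to $k$ for $i=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $\pi$ is smooth, the point $\eta$ of Lemma \ref{symmetric} is a
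smooth point of $\cY$. Let $\cY_0$ be the unique component through it.
Since $\iota(\eta)=\eta$, we have $\iota(\cY_0)=\cY_0$. Since $\pi$ is
open, it maps $\cY_0$ onto a dense subset of $\cC$. In particular
$\cY_0$ dominates $\cM$. By Lemma \ref{twisted}, for each $i\ge2$ the
set
\[
\cY_0\cap\pi^{-1}(\cG_i)\cap\iota\big(\pi^{-1}(\cG_i)\big)
\]
is dense and open in $\cY_0$. Let $\mathcal B_i$ be its complement in
$\cY_0$.

Set $d=\dim\cY_0-\dim\cM$. For very general $\gamma$, the fiber of
$\cY_0$ over $\gamma$ is non-empty of dimension $d$, and the fiber of
each $\mathcal B_i$ has smaller dimension. The field $k$ is
uncountable, so the fiber of $\cY_0$ contains a point
$(\gamma,\phi,D,A,D',A')$ that lies in no $\mathcal B_i$.

Set $K=\Coker D$; then $K^\vee\cong\Coker D'$ by \eqref{dual}. Lemma
\ref{resolution} applies to both $K$ and $K^\vee$. It remains to
recall that $\mu^i(K)=\beta_i(K^\vee)$ and
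$\Ext^i_R(\omega,K)\cong\Ext^i_R(K^\vee,R)$.
\end{proof}

\section{Dependence}

Although boundedness on both sides does not force the Gorenstein
property, it leaves little freedom when $\m^3=0$. In this section
$(R,\m,k)$ is any non-Gorenstein Artinian local ring with $\m^3=0$. No
grading is assumed, and $\ell$ denotes length. We set
$e=\ell(\m/\m^2)$ and $b=\ell(\m^2)$.

We first recall an argument of Lescot \cite{L}.

\begin{chunk}\label{lescot}
Let $M$ be a finite non-free module with bounded Betti numbers
$\beta_i$. Let $F$ be its minimal free resolution and
$N_i\subseteq\m F_{i-1}$ its $i$th syzygy. The Betti numbers of $k$
are bounded only over hypersurface rings, see \cite{Av}, so $k$ is not
a direct summand of any $N_i$. As $\m^2N_i=0$, this means that
$\Soc N_i=\m N_i$. In particular,
\begin{equation}\label{linear}
N_i\cap\m^2F_{i-1}=\m N_i\qquad\text{for }i\ge1.
\end{equation}
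For $i\ge2$ the module $N_i$ contains $(\Soc R)F_{i-1}$. It follows
that $\Soc R=\m^2$, hence $b\ge2$, and that $\m N_i=\m^2F_{i-1}$.
Counting lengths in $0\to N_{i+1}\to F_i\to N_i\to0$ gives
$\beta_{i+1}=e\beta_i-\ell(\m N_i)$ for $i\ge1$, and so
\[
\beta_{i+1}=e\beta_i-b\beta_{i-1}\qquad\text{for }i\ge2.
\]
A bounded sequence of positive integers satisfying this recurrence is
periodic. Thus $z^2-ez+b$ vanishes at a root of unity, which must be
$1$ because $b\ge2$. We conclude that $e=b+1$, that the $\beta_i$ with
$i\ge1$ have a common value $n$, and that $\ell(\m N_1)=bn$. Setting
$r=\beta_0-n$, we obtain
\begin{equation}\label{lengths}
\ell(M)=(b+1)(\beta_0+r)\qquad\text{and}\qquad\ell(\m^2M)=br.
\end{equation}
When $e=b+1$ these formulas also hold for free modules, with $n=0$.
\end{chunk}

\begin{lemma}\label{stable}
Assume that $e=b+1$ and $b\ge2$, and let $M$ have bounded Betti
numbers. If $g_1,\dots,g_c$ are part of a minimal generating set of
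$M$, then the image of $\sum_j\m g_j$ in $\m M/\m^2M$ has length at
least $bc$.
\end{lemma}

\begin{proof}
We may assume that $M$ is not free. Let $F_0'\subseteq F_0$ be the
free summand corresponding to the $g_j$, and let $c_1$ be the length
of the kernel of $\m F_0'/\m^2F_0'\to\m M/\m^2M$. We must show that
$c_1\le c_0$, where $c_0=c$.

By \eqref{linear}, this kernel is a subspace of $N_1/\m N_1$. It
therefore gives a free summand $F_1'\subseteq F_1$ of rank $c_1$ whose
image lies in $\m F_0'+\m^2F_0$. The differential then induces a map
$\m F_1'/\m^2F_1'\to\m^2F_0'$, and its kernel gives in the same way a
free summand of $F_2$. Continuing, we obtain ranks $c_i\le\beta_i$
with $c_{i+1}\ge(b+1)c_i-bc_{i-1}$, that is,
\[
c_{i+1}-c_i\ge b(c_i-c_{i-1}).
\]
Since the $c_i$ are bounded, $c_1\le c_0$.
\end{proof}

\begin{proposition}\label{forced}
Let $K\ne0$ be a finite $R$-module with bounded Betti numbers and
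bounded Bass numbers. Then $e=b+1$ and $b\ge2$, and there is an
integer $r\ge1$ such that
\begin{enumerate}[\quad\rm(1)]
\item $\ell(K)=(b+1)^2r$ and $\beta_0(K)=\mu^0(K)=br$;
\item $\beta_i(K)=\mu^i(K)=(b-1)r$ for all $i>0$;
\item $\Ext^2_R(K,R)\ne0$ and $\Ext^2_R(\omega,K)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The modules $K$ and $K^\vee$ are not both free, so \ref{lescot} gives
$e=b+1$ and $b\ge2$. Set
\[
c=\ell\big((0:_K\m^2)/\m K\big)\qquad\text{and}\qquad
c'=\ell(\Soc K/\m^2K).
\]
Matlis duality interchanges these two numbers. Some $c$ members of a
minimal generating set of $K$ are killed by $\m^2$, and $\m$ maps them
into $\Soc K$. Hence $c'\ge bc$ by Lemma \ref{stable}. The same
argument for $K^\vee$ gives $c\ge bc'$, so $c=c'=0$.

Let $r$ and $r'$ be the integers attached to $K$ and $K^\vee$ in
\ref{lescot}. By what was just shown and by \eqref{lengths},
\[
\beta_0(K^\vee)=\ell(\Soc K)=\ell(\m^2K)=br,
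\]
and likewise $\beta_0(K)=br'$. The equality $\ell(K)=\ell(K^\vee)$ now
reads $br'+r=br+r'$. Thus $r=r'$, which proves (1) and (2).

For (3), it suffices by duality to derive a contradiction from
$\Ext^2_R(K,R)=0$. Let $F$ be the minimal free resolution of $K$, set
$n=(b-1)r$, and let $Z^i$ be the module of cocycles in $F_i^*$. The
module $Z^2$ contains $\m^2F_2^*$. The induced map
$\m F_2^*/\m^2F_2^*\to\m^2F_3^*$ has a kernel of length at least $n$,
so $\ell(Z^2)\ge(b+1)n$. As $F_1^*/Z^1\cong Z^2$, we get
$\ell(Z^1)\le(b+1)n$, and hence $\ell(Z^1/\m^2F_1^*)\le n<br$.
Consequently some surjective homomorphism $f\col F_0\to R$ satisfies
$f(N_1)\subseteq\m^2$.

Write $F_0=\Ker f\oplus R$, and let $K'$ and $K''$ be the images of
the two summands in $K$. Since $f(\m N_1)=0$, formula \eqref{linear}
gives $\m^2K=\m^2K'\oplus\m^2K''$, with $\m^2K''\cong\m^2$. Choose
$g_1,\dots,g_b\in K^\vee$ that vanish on $\m^2K'$ and restrict to a
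basis of $(\m^2K'')^\vee$. They are part of a minimal generating set
of $K^\vee$, because $\m K^\vee$ kills $\Soc K$.

We have $\m^2K^\vee=\Soc K^\vee$, so restriction embeds
$\m K^\vee/\m^2K^\vee$ in $(\m K)^\vee$. The elements of $\m g_j$
vanish on $\m K'+\m^2K$, which has colength at most $b+1$ in $\m K$.
The image of $\sum_j\m g_j$ in $\m K^\vee/\m^2K^\vee$ therefore has
length at most $b+1$. As $b+1<b^2$, this contradicts Lemma
\ref{stable}.
\end{proof}

The modules of Theorem \ref{main} have $r=1$, so they are as small as
possible.

\section{Rings and modules beyond the theorem}

Our results do not settle the case $K=R$ of conditions (a) and (b) for
general Artinian rings. They show that a proof in that case cannot
extend to arbitrary modules $K$. We also do not reach the strongest
possible contrast with Kimura's theorem, in which no degree would be
excluded.

\begin{question}
Is there a non-Gorenstein Artinian local ring $R$ with a finite module
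$K\ne0$ such that $\Ext^i_R(K,R)=0=\Ext^i_R(\omega,K)$ for all $i>0$?
\end{question}

By Proposition \ref{forced}, an example with bounded Betti and Bass
numbers would need $\m^3\ne0$.

The bound $b\ge5$ comes from Lemma \ref{twisted}, where matrices $X$
and $Y$ with $YX=0\ne XY$ are needed. The field has to be uncountable
because infinitely many open conditions are imposed.

\begin{question}
Do modules as in Proposition \ref{forced} exist for $b=2$, $3$ or $4$?
Do they exist over finite fields, where their minimal free and
injective resolutions would both be eventually periodic?
\end{question}

\end{document}
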